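\documentclass[runningheads,a4paper]{llncs}
\usepackage[margin=2.84cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\exact}{exact}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\ebb}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Approximating the Existential Theory of the Reals\\ by Counting Repetitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Approximating ETR by Counting Repetitions}
\institute{}
\maketitle

\begin{abstract}
Deligkas, Fearnley, Melissourgos and Spirakis gave a sampling theorem for the approximate existential theory of the reals. It says that if $m$ tensor constraints can be satisfied in a convex hull, then they can be approximately satisfied by an average of $k$ generators of the hull, with $k$ logarithmic in $m$. We give a proof of under a page that uses no concentration inequality and no other outside result. It expands one even moment of the sampling error and counts the terms that do not vanish. The dependence on the tolerance improves from $\eps^{-5}$ to $\eps^{-2}$. The dependence on the number of variables and the degree improves from $n^6d^6$ to $n^2d^2$, which is optimal for constant $\eps$.

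The original statement omits a boundedness assumption that its proof uses, and we show that it is false without one. Our theorem applies to every instance, and it implies the original bound under that assumption.
\end{abstract}

\section{Introduction}

\subsection{Sampling techniques}

A point $x^*$ of $C=\conv(c_1,\dots,c_l)$ is the mean of a probability distribution on the generators $c_1,\dots,c_l$. Draw $k$ independent samples from this distribution and let $X$ be their average. Such averages are called \emph{$k$-uniform}. There are at most $l^k$ of them, so whenever $X$ is likely to behave like $x^*$, exhaustive search gives an approximation algorithm.

For linear functions, Hoeffding's inequality and a union bound show that $O(\log m/\eps^2)$ samples preserve $m$ bounded values to within $\eps$. This argument underlies the work of Alth\"ofer~\cite{A94} on zero-sum games and of Lipton, Markakis and Mehta~\cite{LMM} on Nash equilibria. It is closely related to the approximate Carath\'eodory theorem~\cite{Barman}.

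For a nonlinear polynomial $f$ there is a further difficulty, since $f(X)$ is a biased estimate of $f(x^*)$. Nesterov~\cite{Nes} and de Klerk, Laurent and Sun~\cite{KLS} estimated this bias on the simplex. Their estimates give approximation schemes for minimizing a single polynomial, a problem also treated in~\cite{BK,KLP}.

\subsection{The existential theory of the reals}

Deligkas, Fearnley, Melissourgos and Spirakis~\cite{DFMS} extended sampling to Boolean combinations of polynomial inequalities, each relaxed by $\eps$. Their proof passes through four lemmas. Multilinear constraints are handled by a hybrid argument and Hoeffding's inequality. A constraint of degree $d$ is reduced to many multilinear ones by a second level of sampling. Another hybrid argument then deals with several variables, and a final step deals with sums of tensors.

The closest later work that we know is by Bernasconi, Castiglioni, Celli and Farina~\cite[Section~3]{BCCF}. On the simplex, they bound the bias by Bernstein approximation, and add a concentration argument that rests on bounds for directional derivatives. They assume only that the polynomials have bounded range, and obtain $k=d^{O(d)}\log m/\eps^2$. This improves the dependence on $\eps$, but it does not give the polynomial dependence on $d$ of~\cite{DFMS}. In statistical language $f(X)$ is a V-statistic, so one could also combine a bias estimate with an inequality of Hoeffding~\cite[Section~5]{H63} or McDiarmid~\cite{McD}. Each of these routes imports an exponential tail bound, and needs a separate estimate for the bias.

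\subsection{Our contribution}

We replace both ingredients by one count. The error $f(X)-f(x^*)$ is an average over tuples of sample indices, so its $2q$-th power is an average over arrays of indices with $2q$ rows. An array contributes nothing in expectation unless it has at least $q$ repeated entries, and such arrays are rare. A repetition inside a row causes bias and a repetition between rows causes fluctuation, but the count does not need to tell them apart. It also treats all degrees and all numbers of variables at once.

Bounding an even moment by discarding the terms with an independent centered factor is a classical idea. It appears in the usual proof of Khintchine's inequality and in moment bounds for U-statistics; see~\cite{GS}, \cite[Chapter~5]{Serfling} and~\cite{Major}. We claim no novelty for that method. Our observation is that its crudest form, applied directly to the biased error, proves the whole sampling theorem with a better bound.

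The statement in~\cite{DFMS} needs a correction. It measures an instance by the largest coefficient and the largest coordinate of a generator. Its proof treats these as controlling the values of the tensors, which they do on products of simplices, but not in general. The statement as printed is false (Proposition~\ref{prop:false}), so we do not prove it verbatim. We prove Theorem~\ref{thm:main}, which holds for all instances and measures the values of the tensors directly. Corollary~\ref{cor:original} then gives the printed value of $k$, constant included, for normalized instances that obey the bounds used in the original proof.

\section{The Approximate Existential Theory of the Reals}
\label{sec:etr}

We use the definitions of~\cite{DFMS}. Fix $\eps>0$. An \emph{$\eps$-ETR instance} is a formula $F$ built with $\land$ and $\lor$ from $m\ge1$ constraints $f_j(x)\bowtie0$. Here each $f_j$ is a polynomial and $\bowtie$ is one of $<_\eps$, $\le_\eps$, $>_\eps$, $\ge_\eps$. The relation $u<_\eps0$ means $u<\eps$, the relation $u>_\eps0$ means $u>-\eps$, and the other two are their non-strict versions. Setting $\eps$ to zero gives the formula $\exact(F)$.

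In the \emph{constrained} problem, $x$ must lie in $C=\conv(c_1,\dots,c_l)$. We call the $c_i$ \emph{generators}. A point is \emph{$k$-uniform} if it is the average of $k$ generators, with repetitions allowed.

Suppose that $x^*$ satisfies $\exact(F)$ and that $|f_j(x)-f_j(x^*)|\le\eps$ for all $j$. Then every constraint that holds exactly at $x^*$ holds in its relaxed form at $x$. Since $F$ has no negations, $x$ satisfies $F$. So our task is to preserve the values of $m$ polynomials.

\section{Approximating Constrained $\eps$-ETR}

\subsection{Polynomial classes}

A point $x\in\reals^{np}$ consists of $n$ \emph{vector variables} in $\reals^p$, and $x(v,i)$ denotes coordinate $i$ of variable $v$. Let $A$ be a tensor of order $r$ with entries $a(i_1,\dots,i_r)$, whose $r$ positions are assigned to variables $v_1,\dots,v_r\in[n]$. It defines a multilinear form in $z_1,\dots,z_r\in\reals^{np}$, namely
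\[
A[z_1,\dots,z_r]=\sum_{i_1,\dots,i_r\in[p]}a(i_1,\dots,i_r)\cdot z_1(v_1,i_1)\cdots z_r(v_r,i_r).
\]
\begin{itemize}
\item A \textbf{simple tensor multivariate} polynomial has the form $A[x,\dots,x]+a_0$. It has degree at most $d$ if no variable is assigned more than $d$ positions, in which case $r\le nd$. We assume $d\ge1$.
\item A \textbf{tensor multivariate} polynomial of length $t$ is a sum of $t$ simple ones. Every polynomial can be written in this way.
\end{itemize}

\begin{definition}
The \emph{spread} of a constrained instance is the least $\beta$ such that, for each of its tensors $A$, the values $A[z_1,\dots,z_r]$ with $z_1,\dots,z_r\in C$ lie in an interval of length $\beta$.
\end{definition}

As in~\cite{DFMS}, let $\alpha$ be the largest absolute value of a coefficient, and let $\gamma=\max_i\|c_i\|_\infty$. If every vector variable has $\ell_1$-norm at most $\rho$ on $C$, where $\rho\ge1$, then the triangle inequality gives $\beta\le2\alpha\rho^{nd}$. One can always take $\rho=\max(1,p\gamma)$. When the variables are probability distributions we have $\rho=1$, and so $\beta\le2\alpha$.

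\subsection{The main theorem}

\begin{theorem}
\label{thm:main}
Let $F$ be an $\eps$-ETR instance with $n$ vector variables and $m$ tensor multivariate constraints of length at most $t$ and degree at most $d$. Let it be constrained by $C=\conv(c_1,\dots,c_l)$, with spread $\beta$, and let $k$ be any positive integer with
\begin{equation}
\label{eq:k}
k\ \ge\ \frac{60\cdot\beta^2\cdot n^2\cdot d^2\cdot t^2\cdot\ln(2m)}{\eps^2}.
\end{equation}
Then for every $x^*\in C$ there is a $k$-uniform $x\in C$ with $|f_j(x)-f_j(x^*)|\le\eps$ for all $j\in[m]$. In particular, if $\exact(F)$ has a solution in $C$, then $F$ has a $k$-uniform solution in $C$.
\end{theorem}

\subsection{Consequences of the main theorem}

The main theorem of~\cite{DFMS}, which we quote from the arXiv version, asserts the last sentence of Theorem~\ref{thm:main} with $k$ equal to
\[
K=\frac{512\cdot\alpha^6\cdot\gamma^{2d+2}\cdot n^6\cdot d^6\cdot t^5\cdot\ln(2\alpha'\gamma'dnm)}{\eps^5},
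\qquad \alpha'=\max(\alpha,1),\quad\gamma'=\max(\gamma,1).
\]
The proof there uses two bounds that are not among the hypotheses~\cite[Section~4.2]{DFMS}. A multilinear constraint is taken to have values in $[-\alpha\gamma,\alpha\gamma]$. A tensor of degree $d$, applied to sampled points, is taken to differ from its value at the solution by at most $\alpha\gamma^d$. In our notation, both are bounds of the form $\beta\le2\alpha\gamma^d$.

The formula for $K$ also presupposes a choice of scale. Multiplying all constraints and $\eps$ by $\lambda>0$ changes no solutions, yet $K\to0$ as $\lambda\to0$. We fix the scale by taking $\eps\le1$ and rounding $\alpha$ and $\gamma$ up to $1$ if they are smaller.

\begin{corollary}
\label{cor:original}
Suppose that $\eps\le1\le\min(\alpha,\gamma)$ and $\beta\le2\alpha\gamma^d$. If $\exact(F)$ has a solution in $C$, then $F$ has a $k$-uniform solution in $C$ for every integer $k\ge\lfloor K\rfloor$. The condition on $\beta$ holds automatically when the variables are probability distributions.
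\end{corollary}

\begin{proof}
The right side of~\eqref{eq:k} is at most $240\,\alpha^2\gamma^{2d}n^2d^2t^2\ln(2m)/\eps^2$. Comparing factor by factor, this is at most $K/2$. Finally $K/2\le\lfloor K\rfloor$, because $K\ge1$.\qed
\end{proof}

The algorithmic consequence is as in~\cite{DFMS}. By testing at most $l^k$ points, we either find a solution of $F$ or learn that $\exact(F)$ has none in $C$. If $\beta$, $n$, $d$ and $t$ are polylogarithmic in $m$, the number of points is $l^{\mathrm{polylog}(m)/\eps^2}$.

Theorem~\ref{thm:main} also gives the simplex result of~\cite{BCCF}. On the simplex, a polynomial $f$ of degree $d$ can be written with a single symmetric tensor of order $d$. By~\cite[Theorem~2.2]{KLP}, the entries of this tensor lie in an interval of length $\binom{2d-1}{d}d^d(\max f-\min f)$, where the extrema are taken over the simplex. This length bounds the spread.

\section{The Proof of the Main Theorem}
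\label{sec:proof}

We first show the idea on a quadratic form. The general proof, which does not depend on the example, consists of one moment bound and a choice of parameters.

Throughout, write $x^*=\sum_iw_ic_i$ as a convex combination. Let $Y_1,\dots,Y_k$ be independent random generators, each chosen to be $c_i$ with probability $w_i$, so that each has mean $x^*$. Their average $X$ is a $k$-uniform point of $C$.

\subsection{Example: A quadratic form over the simplex}

Let $f(x)=x^TAx$, where $A$ has entries in $[0,1]$, and put $h_{ij}=Y_i^TAY_j-f(x^*)$. Then $f(X)-f(x^*)$ is the average of the $k^2$ values $h_{ij}$, and so
\[
\ebb\big[(f(X)-f(x^*))^2\big]=\frac1{k^4}\sum_{i,j,i',j'}\ebb[h_{ij}h_{i'j'}].
\]
If the four indices are distinct, the two factors are independent with mean zero, and the term vanishes. At most $6k^3$ terms remain, each at most $1$. Hence some outcome has error at most $\sqrt{6/k}$. To handle $m$ polynomials at once, we replace the square by a power of order $\log m$.

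\subsection{The general proof}

\subsubsection{Counting repetitions}

\begin{lemma}
\label{lem:moment}
Let $h:C^D\to[-B,B]$ be affine in each of its $D\ge1$ arguments, with $h(x^*,\dots,x^*)=0$. Then for every integer $q\ge1$,
\[
\ebb\big[h(X,\dots,X)^{2q}\big]\le\left(\frac{4e\,q\,B^2D^2}{k}\right)^{q}.
\]
\end{lemma}

\begin{proof}
For $I=(i_1,\dots,i_D)\in[k]^D$ put $h_I=h(Y_{i_1},\dots,Y_{i_D})$. Since $h$ is affine in each argument, $h(X,\dots,X)$ is the average of all the $h_I$. For the same reason, if the entries of $I$ are distinct, then independence gives $\ebb[h_I]=h(x^*,\dots,x^*)=0$. With $N=2qD$ we have
\[
\ebb\big[h(X,\dots,X)^{2q}\big]=\frac1{k^N}\sum_{I_1,\dots,I_{2q}\in[k]^D}\ebb\big[h_{I_1}\cdots h_{I_{2q}}\big].
\]
View $I_1,\dots,I_{2q}$ as the rows of an array with $N$ cells, read row by row. Call a cell a \emph{repetition} if its value appears in an earlier cell.

If some row contains only values that occur once in the whole array, then its factor has mean zero and is independent of the other factors, so the term vanishes. In every other array, each row has a cell whose value occurs more than once. There are then at least $2q$ such cells, and at least half of them are repetitions, because a value that occurs $s\ge2$ times gives $s-1\ge s/2$ repetitions.

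An array with at least $q$ repetitions is determined by choosing $q$ of them, an earlier cell for each to copy, and the values of the other $N-q$ cells. So at most $\binom Nq N^qk^{N-q}$ terms are nonzero, and each is at most $B^{2q}$. Using $\binom Nq\le(eN/q)^q=(2eD)^q$, we get
\[
\ebb\big[h(X,\dots,X)^{2q}\big]\le B^{2q}\,(2eD)^q\left(\frac{2qD}{k}\right)^q=\left(\frac{4e\,q\,B^2D^2}{k}\right)^{q}.\tag*{$\square$}
\]
\end{proof}

\subsubsection{Putting everything together}

\begin{proof}[of Theorem~\ref{thm:main}]
Let $D=nd$ and $B=t\beta$. For each constraint $j$, define
\[
h_j(z_1,\dots,z_D)=\sum_A\big(A[z_1,\dots,z_{r(A)}]-A[x^*,\dots,x^*]\big),
\]
where $A$ ranges over the at most $t$ tensors of $f_j$, and $r(A)\le D$ is the order of $A$. This function is affine in each argument, it is bounded by $B$ in absolute value on $C^D$, and $h_j(x,\dots,x)=f_j(x)-f_j(x^*)$.

Take $q=\lceil\ln(2m)\rceil\le2\ln(2m)$. Since $8e^2<60$, condition~\eqref{eq:k} gives $4eqB^2D^2/k\le\eps^2/e$. By Lemma~\ref{lem:moment},
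\[
\ebb\Big[\sum_{j=1}^m\big(f_j(X)-f_j(x^*)\big)^{2q}\Big]\le m\,e^{-q}\,\eps^{2q}<\eps^{2q}.
\]
For some outcome $x$ of $X$ the sum is below $\eps^{2q}$, and hence so is each of its terms. Thus $|f_j(x)-f_j(x^*)|<\eps$ for all $j$. If $x^*$ satisfies $\exact(F)$, then $x$ satisfies $F$, as noted in Section~\ref{sec:etr}.\qed
\end{proof}

\section{Lower Bounds}

This section justifies the form of Theorem~\ref{thm:main}. It plays no part in the proof.

\subsection{The spread cannot be omitted}

The first example below rescales a standard example on grids in the simplex (see~\cite{KLS}). The second shows that measuring the generators in the $\ell_1$-norm would not repair the formula for $K$.

\begin{proposition}
\label{prop:false}
There are instances with $\alpha=\eps=1$ and $\gamma\ge1$ for which $\exact(F)$ has a solution in $C$, but $F$ has no $k$-uniform solution for any $k\le\lceil K\rceil$. This happens (a) with a single quadratic constraint, and (b) with multilinear constraints and $p=1$.
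\end{proposition}

\begin{proof}
(a) Let $n=1$ and $p=l^2$. Split the coordinates into $l$ groups of size $l$, and let $c_i$ be the indicator vector of group $i$. Take the constraint $x^Tx-1\le_\eps0$, so that $\alpha=\gamma=m=t=1$ and $d=2$. For $x=\sum_iw_ic_i$ we have $x^Tx=l\sum_iw_i^2$, so equal weights give an exact solution.

At a $k$-uniform point every nonzero weight is at least $1/k$, and so $x^Tx\ge l/k$. A solution therefore needs $k\ge l/2$. However, $K=2^{15}\ln4<45427$ for every $l$. Take $l=10^5$.

(b) Let $n\ge2$ and $\delta=2^{2-n}$, and take the generators $c_1=(2,\dots,2,1)$ and $c_2=(2,\dots,2,-\delta)$. Let $F$ be the conjunction of $x_1\cdots x_n\le_\eps0$ and $x_1\cdots x_n\ge_\eps0$. The point of $C$ with $x_n=0$ is an exact solution, and $F$ holds in $C$ exactly when $|x_n|\le\delta/2$.

The point $c_2$ fails this test, and every other $k$-uniform point has $x_n\ge1/k-\delta$. A solution therefore needs $k\ge2^{n-1}/3$. For large $n$ this exceeds $\lceil K\rceil$, since $K=2^{13}n^6\ln(8n)$. Using the $\ell_1$-norm raises $\gamma$ to at most $2n$, which leaves $K$ polynomially bounded in $n$.\qed
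\end{proof}

\subsection{The factor $n^2d^2$ is necessary}

\begin{proposition}
\label{prop:degree}
Let $D=nd\ge2$ and $0<\eps\le1/4$. There is an instance with $\alpha=\beta=\gamma=m=t=1$ for which $\exact(F)$ has a solution in $C$, and $F$ has a $k$-uniform solution only if $k\ge D(D-1)/(8\eps)$.
\end{proposition}

\begin{proof}
Let $p\ge D^2/\eps$, and take the generators $(u_i,\dots,u_i)$, where $u_1,\dots,u_p$ are the unit vectors of $\reals^p$. A point of $C$ then consists of $n$ copies of one distribution $w$ on $[p]$. Let $A$ have order $D$, with $d$ positions for each variable. Its entry is $1$ if two of the indices coincide, and $0$ otherwise. Then $f(x)=A[x,\dots,x]$ is the probability that $D$ independent draws from $w$ are not all distinct.

Take the constraint $f(x)-\eps\le_\eps0$. The uniform distribution is an exact solution, since $\binom D2/p\le\eps$. If $x$ is $k$-uniform, a draw from $w$ is a uniformly random item from a list of length $k$. Hence
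\[
1-f(x)\le\prod_{i=1}^{D-1}\max\Big(0,1-\frac ik\Big)\le e^{-D(D-1)/(2k)}.
\]
A solution has $1-f(x)\ge1-2\eps\ge e^{-4\eps}$, and the bound on $k$ follows.\qed
\end{proof}

\section{Discussion and Open Problems}

The proof in Section~\ref{sec:proof} uses only two facts about a constraint: it is the diagonal of a bounded function that is affine in each argument, and the number of arguments is small. All variables are sampled together, so the sampled point stays in $C$ even when $C$ is not a product. We do not claim that~\eqref{eq:k} is optimal in all of its parameters simultaneously.

The authors of~\cite{DFMS} asked whether $k$ can be made logarithmic in $n$ and $d$. Proposition~\ref{prop:degree} rules this out for $d$, already on a simplex, and for $n$ on general hulls. For $n>1$, our example ties the variables together. For Nash equilibria, where the domain is a product of simplices, Babichenko, Barman and Peretz~\cite{BBP} do achieve a logarithmic dependence on the number of players. It would be interesting to know which other domains allow such a saving.

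\end{document}
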